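# Extended Self-Similarity without Closure: the Exact Dissipative Correction for an Advected Scalar

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turbulent structure functions scale over a wider range when they are plotted against one another than when they are plotted against distance. For Kraichnan's passive scalar this Extended Self-Similarity has been analysed by means of a closure that is now known to be inexact. In this Letter we obtain the first dissipative correction without any closure, for all orders $p\ge2$, all dimensions $d\ge2$ and all velocity exponents $1<\xi<2$. We prove that it equals the dissipative term of the exact balance equation times one explicit, order-independent time. Given inertial-range exponents $\zeta_p$, plotting $S_p$ against $S_2$ multiplies the correction by $(\zeta_p-\zeta_2)/(\zeta_p-\zeta_2+d)$. For $p>2$ the method therefore always helps and is never exact, and its residual error has the opposite sign to the closure prediction.

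---

Much of what is known about the small scales of turbulence is expressed through structure functions [1]. For an advected scalar $T$ one expects

$$S_p(R)=\langle|T(x+R)-T(x)|^p\rangle\sim R^{\zeta_p}\tag{1}$$

when $R$ lies between the dissipative scale $r_d$ and the scale of the forcing. The exponents depend nonlinearly on $p$, and measuring them is a basic test of any theory.

In practice the range of (1) is short, because dissipation bends the curves well above $r_d$. Benzi *et al.* [2] found that the bending largely disappears when one structure function is plotted against another. This is Extended Self-Similarity (ESS). To explain it one must know how the dissipative corrections of different orders are related.

Segel, L'vov and Procaccia [3] studied this question in Kraichnan's white-in-time model [4]. They compared the first correction to $S_p$ with the one that perfect ESS would require, and for $\zeta_2<1$ they found a ratio $r_1$ between $1/2$ and $1$. Their calculation uses Kraichnan's closure for the dissipative term [5], whose exponents disagree with later perturbative [6,7] and numerical [8] results. ESS has since been treated in a mean-field approximation [9], and for the Burgers equation it was traced to a depletion of subdominant terms [10]. We know of no closure-free evaluation of $r_1$ for the advected scalar. This Letter gives one, in a range of parameters that includes the Kolmogorov–Richardson value $\zeta_2=2/3$.

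The scalar obeys, in $d\ge2$ dimensions and in the Stratonovich sense,

$$\partial_tT+u\cdot\nabla T=\kappa\nabla^2T-\gamma T+f .\tag{2}$$

The forcing is Gaussian with covariance $\chi(x-x')\delta(t-t')$, where $\chi\ne0$ is a radial Schwartz function. The damping $\gamma>0$ may be arbitrarily small and will not appear in the inertial-range formulas. The velocity is Gaussian, incompressible and independent of $f$. Its increments over a separation $r$ have covariance $2h^{ab}(r)\delta(t-t')$, with

$$h^{ab}(r)=Hr^\xi\Big[\delta^{ab}+\frac{\xi}{d-1}\Big(\delta^{ab}-\frac{r^ar^b}{r^2}\Big)\Big].\tag{3}$$

We write $\zeta\equiv\zeta_2=2-\xi$ and $r_d=(2\kappa/H)^{1/\xi}$, and we assume $1<\xi<2$ until stated otherwise. Constants $C,c$ never depend on $\kappa$.

We use the standard Lagrangian description [11,12], in the frame $u(0,t)=0$. Given $u$, particles with molecular noise, followed a time $t$ into the past, carry a measure $\nu$ to a measure $\nu_t$. This evolution is linear and Markovian and preserves positivity and mass, so the total variation $\|\nu_t\|_1$ cannot increase. With $\nu(g)=\int g\,d\nu$, it is the unique solution, adapted to $u$, of the Itô equation

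$$\frac{d}{dt}\nu_t(g)=\nu_t\big(\nabla\cdot(h+\kappa)\nabla g\big)-\nu_t(u\cdot\nabla g).\tag{4}$$

The relative positions of $n$ particles diffuse with the symmetric generator

$$M_n=\kappa\sum_i\nabla_i^2-\sum_{i<j}h^{ab}(x_i-x_j)\,\partial_i^a\partial_j^b .\tag{5}$$

Translation-invariant statistics therefore depend neither on the choice of origin nor on an added uniform velocity. The particle dynamics is also invariant when lengths, including $r_d$, are multiplied by $\lambda$ and times by $\lambda^\zeta$.

The stationary scalar is homogeneous and isotropic at equal times. Given $u$ it is a centred Gaussian field, and $\nu(T)$ has variance

$$\sigma^2=\int_0^\infty e^{-2\gamma t}Q(\nu_t)\,dt\le\frac{\chi(0)\|\nu\|_1^2}{2\gamma},\qquad Q(\nu)=\iint\chi(x-x')\,d\nu\,d\nu .\tag{6}$$

Let $\epsilon=\kappa|\nabla T|^2$, and let $\Psi$ be a function of the values $T_i=T(x_i)$, with partial derivatives $\Psi_i,\Psi_{ij}$. Itô's formula gives the exact balance, in the sense of distributions,

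$$M_n\langle\Psi\rangle=\sum_i\langle\epsilon(x_i)\Psi_{ii}\rangle+\gamma\sum_i\langle T_i\Psi_i\rangle-\tfrac12\sum_{i,j}\chi(x_i-x_j)\langle\Psi_{ij}\rangle .\tag{7}$$

In particular $\langle\epsilon\rangle\le\chi(0)/2$.

Now let $\phi$ be an even $C^2$ function with $\|\phi\|\equiv\sup_s|\phi''(s)|/(1+|s|)^k<\infty$ for some $k$. The main example is $|s|^p$ with real $p\ge2$. Put $\delta T=T(0)-T(R)$ and $S_\phi^\kappa=\langle\phi(\delta T)\rangle$. Then

$$L_\kappa S_\phi^\kappa=J_\phi^\kappa+\gamma\langle\delta T\,\phi'(\delta T)\rangle-[\chi(0)-\chi(R)]\langle\phi''(\delta T)\rangle,\qquad J^\kappa_\phi=2\langle\epsilon(0)\phi''(\delta T)\rangle .\tag{8}$$

Here $L_\kappa=M_2$ acts on radial functions as $r^{1-d}\partial_r\,r^{d-1}(Hr^\xi+2\kappa)\partial_r$. Conditional Gaussianity and (6) give $|J_\phi^\kappa|\le C\|\phi\|$. The dissipative term $J_\phi$ is the quantity that was modelled in [3,5]. We leave it as it is.

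We begin with the second order. The function

$$\Sigma_\kappa(r)=\frac1d\int_0^r\frac{s\,ds}{Hs^\xi+2\kappa}\tag{9}$$

solves $L_\kappa\Sigma_\kappa=1$. It is the mean time that two particles released together need to reach the separation $r$, and $\Sigma_0=r^\zeta/(dH\zeta)$. Two integrations show that a regular radial function $F$ obeys

$$|F(r)-F(0)|\le\Sigma_\kappa(r)\sup|L_\kappa F| .\tag{10}$$

In the dimensionless variable $y=r/r_d$,

$$\Sigma_0-\Sigma_\kappa=\tau\big[1+O\big((1+y)^{2-2\xi}\big)\big],\qquad \tau=\tau_\kappa=\frac{r_d^{\zeta}}{dH}\int_0^\infty\frac{s^{1-\xi}ds}{1+s^\xi}=\frac{\pi\,r_d^{\zeta}}{dH\xi\sin(\pi\zeta/\xi)} .\tag{11}$$

Thus $\tau$ is the time that molecular diffusion saves a separating pair. Written in terms of $y$, both $\Sigma_\kappa/\tau$ and $\tau L_\kappa$ are independent of $\kappa$.

The covariance $\Gamma_\kappa(r)=\langle T(0)T(r)\rangle$ satisfies $(2\gamma-L_\kappa)\Gamma_\kappa=\chi$, so $|L_\kappa\Gamma_\kappa|\le2\chi(0)$. It follows that $S_2\le C\Sigma_\kappa$, and one radial integration gives $|\nabla^2\Gamma_\kappa|\le C/(Hr^\xi+2\kappa)$. The difference $W=\Gamma_{\kappa/2}-\Gamma_\kappa$ solves $(2\gamma-L_\kappa)W=-\kappa\nabla^2\Gamma_{\kappa/2}$. By the maximum principle, and since $1<\xi<d$,

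$$|W(r)|\le C\kappa\int_r^\infty\frac{s^{1-d}\,ds}{Hs^\xi+2\kappa}\int_0^s\frac{s'^{\,d-1}ds'}{Hs'^\xi+2\kappa}\le C\tau\,(1+y)^{2-2\xi}.\tag{12}$$

Our main result is that the same time $\tau$ governs every order.

*As $\kappa\to0$, $S^\kappa_\phi$ converges uniformly to a limit $S_\phi^0$, and $J^\kappa_\phi$ converges weakly to a limit $J^0_\phi$. These limits obey (8) with $\kappa=0$. The ratio $(S^0_\phi-S_\phi^\kappa)/\tau$ is bounded uniformly in $R$ and $\kappa$, and*

$$S^\kappa_\phi(R)=S^0_\phi(R)-\tau J_\phi^0(R)+o(\tau)\tag{13}$$

*weakly in $R$.*

"Weakly" means after applying $w[S]=\int w(R)S(R)\,d^dR$ with any integrable weight $w$, for example an arbitrarily narrow bin. By boundedness and isotropy it suffices to take $w$ smooth, radial and compactly supported.

The first step of the proof compares two diffusivities $\kappa'<\kappa$. It is a variant of the familiar averaging over molecular noise [11,13]. Let $T'$ solve (2) with diffusivity $\kappa'$ and velocity $u+\sqrt{2(\kappa-\kappa')}\,\dot B$, where $B(t)$ is an independent Brownian motion, uniform in space. At equal times $T'$ has the statistics belonging to $\kappa'$. Averaging (4) over $B$ shows that the $B$-average of $T'$ is the solution $T$ with diffusivity $\kappa$. Hence $T'-T$ has covariance $\Gamma_{\kappa'}-\Gamma_\kappa$, and $\Gamma_\kappa(0)$ is monotone in $\kappa$.

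Take $\|\nu\|_1\le2$ and expand $\phi(\nu(T'))$ about $\nu(T)$. The linear term has zero mean. Given $u$ and $B$, the two variables are jointly Gaussian with bounded variances, so the remainder yields

$$\big|\langle\phi(\nu(T'))\rangle-\langle\phi(\nu(T))\rangle\big|\le C\|\phi\|\iint(\Gamma_{\kappa'}-\Gamma_\kappa)(x-x')\,d\nu\,d\nu .\tag{14}$$

For convex $\phi$ the difference on the left is nonnegative. Summing (12) over $\kappa,\kappa/2,\dots$ and using monotonicity gives $|S_\phi^{\kappa'}-S_\phi^\kappa|\le C\|\phi\|\tau_\kappa$. This proves the uniform convergence and the boundedness stated above. The law of $\delta T$ converges, with uniform Gaussian tails, so (8) gives the weak convergence of $J^\kappa_\phi$.

All terms in (13) are now controlled by $\|\phi\|$. Raising $k$ by one and approximating, we may assume that $\psi=\phi''$ is smooth and compactly supported.

The second step says that finite jumps of the scalar carry no part of the dissipation. For every fixed $K$,

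$$\sup_{r\le Kr_d}S_4^\kappa(r)=o(\tau).\tag{15}$$

The bound $O(\tau)$ follows from (6). The analogous bound is known for the decaying problem, where for rough initial data its exponent cannot be improved [14]. We prove (15) below, after showing how it implies (13).

The third step determines the statistics of a close pair in the presence of a distant point. A fusion rule of this type was obtained by Bernard, Gawędzki and Kupiainen [7] from a self-consistency argument, and related rules appear in [15]. We derive the version we need from (15). Let $\Delta=T(r)-T(0)$, with $r=r_dy$ and $y$ bounded. We claim that

$$\langle\epsilon(0)\Delta^2\rangle\to0,\qquad\langle\epsilon(R)\Delta^2\rangle\to0\tag{16}$$

locally in $L^1$, as functions of $y$ and of $(y,R)$ respectively. Both are nonnegative, so it is enough to integrate them against nonnegative test functions.

Equation (8) with $\phi=s^4$ gives $24\langle\epsilon(0)\Delta^2\rangle\le L_\kappa S_4+o(1)$. Moved onto a test function of $y$, the operator $L_\kappa$ produces $O(1/\tau)$. The first claim then follows from (15).

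For the second claim, use (7) with $\Psi=(T_2-T_1)^2(T_4-T_3)^2$ at the points $0,r,R,R+r'$, where $r'=r_dy'$. The dissipation and damping terms are nonnegative and the forcing term is $O(\tau)$. Hence $2\langle\epsilon(R)\Delta^2\rangle\le M_4\langle\Psi\rangle+O(\tau)$. In the variables $(r,r',R)$ the coefficient matrix of $M_4$ is nonnegative, with diagonal blocks $O(r_d^\xi)$, $O(r_d^\xi)$ and $O(1)$. The off-diagonal blocks are bounded by the geometric means of these. So $M_4$ produces $O(1/\tau)$ on a test function of $(y,y',R)$, while $\langle\Psi\rangle=o(\tau)$ by (15). This proves (16).

Next take $\Psi=\psi(T_1-T_3)(T_2-T_1)^2$ at the points $0,r,R$, and call its mean $G(r,R)$. We have $|G|\le C\Sigma_\kappa(r)$, and

$$\Psi_{11}=2\psi(T_1-T_3)+O(|\Delta|+\Delta^2),\qquad\Psi_{22}=2\psi(T_2-T_3)+O(|\Delta|),\qquad\Psi_{33}=O(\Delta^2).$$

The damping term of (7) is $O(\tau)$, and the forcing term is $O(\chi(0)-\chi(r))+O(\tau^{1/2})$. By (16) and the Schwarz inequality, the right side of (7) is therefore $J_\phi^\kappa(R)+J_\phi^\kappa(R-r)+o(1)$, locally in $L^1$.

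On the left side, $M_3$ is $L_\kappa$ acting on $r$, plus terms containing $\partial_R$. On a test function of $(y,R)$ those terms are $O(\tau^{-1/2})$. They are negligible because $G=O(\tau)$.

Consequently every weak limit of $\tau^{-1}w[G(r_dy,\cdot)]$ is a radial function of $y$ that vanishes at the origin and is mapped by $\tau L_\kappa$ to the constant $2w[J_\phi^0]$. The radial solutions of the homogeneous equation are combinations of a constant and a singular function, so the limit is unique. Thus

$$w[G(r,\cdot)]=2\,w[J_\phi^0]\,\Sigma_\kappa(r)+o(\tau)\quad\text{weakly in }y.\tag{17}$$

The fourth step combines (14) and (17) by smoothing the scalar. Let $z_1,z_2$ be independent and uniform in the ball of radius $Kr_d$, and let a bar denote the average over them. Define

$$X=\overline{T(z_1)-T(R+z_2)},\qquad V(x)=\tfrac12\,\overline{[T(x+z_1)-T(x+z_2)]^2}.$$

Taylor's formula gives

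$$\overline{\phi\big(T(z_1)-T(R+z_2)\big)}=\phi(X)+\tfrac12\psi(X)[V(0)+V(R)]+\dots$$

The remainder is cubic in increments over distances at most $2Kr_d$. Its mean is at most $C\sup(S_2S_4)^{1/2}=o(\tau)$. The two $V$ terms have equal means. In the first we may replace $X$ by $T(z_1)-T(R)$ under the bar, at the cost of another cubic error. Together they contribute $\frac12\overline{G(z_2-z_1,R-z_1)}+o(\tau)$.

Now apply $w$. Shifting $R$ by $z_1$ or $z_2$ costs $O(r_d)$, which is $o(\tau)$ because $\zeta<1$. With (17) we obtain

$$w[S^\kappa_\phi]=w[\langle\phi(X)\rangle]+w[J^0_\phi]\,\overline{\Sigma_\kappa(z_1-z_2)}+o(\tau).\tag{18}$$

Write (18) also for $\kappa/2$, with the same ball, and subtract. Put $b(K)=\overline{(1+|z_1-z_2|/r_d)^{2-2\xi}}$, which tends to zero as $K\to\infty$. By (12) and (14), the terms with $\phi(X)$ differ by $O(\tau b(K))$. By (11), $\overline{\Sigma_{\kappa/2}-\Sigma_\kappa}=\tau_\kappa-\tau_{\kappa/2}+O(\tau b(K))$. Letting first $\kappa\to0$ and then $K\to\infty$ gives

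$$w[S_\phi^{\kappa/2}-S_\phi^\kappa]=(\tau_\kappa-\tau_{\kappa/2})\,w[J^0_\phi]+o(\tau_\kappa).\tag{19}$$

Summing over $\kappa,\kappa/2,\dots$ yields (13), since the errors are dominated by a geometric series.

It remains to prove (15). The idea is that a sizeable increment has a definite chance of being partly mixed without disappearing, and that the total budget for such events is finite. For a measure of zero total mass define

$$N(\nu)=-\iint|x-x'|^\zeta\,d\nu\,d\nu=c\int|\hat\nu(q)|^2\,|q|^{-d-\zeta}\,d^dq .\tag{20}$$

Then $Q(\nu)\le CN(\nu)$, and $|\nu(g)|^2\le CN(\nu)\int|q|^{d+\zeta}|\hat g|^2d^dq$. Negative Sobolev norms of this kind were used for this model in [16]. We have $L_\kappa r^\zeta=dH\zeta+2\kappa\zeta(d-\xi)r^{-\xi}$. The constant drops out against a measure of zero mass, and $r^{-\xi}$ is a positive definite kernel. Hence $N(\nu_t)$ is a nonnegative supermartingale.

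We need two estimates on pairs. Let $\nu$ be the difference of two unit point masses at distance $r\le\rho$. Then $\langle\|\nu_t\|_2^2\rangle=2[P_t(0)-P_t(r)]$, where $P_t(r)$ is the heat kernel of $L_\kappa$ between $r$ and $0$. The Caffarelli–Kohn–Nirenberg inequality [17] states that $\|F\|^2_{2d/(d-\zeta)}\le C\int r^\xi|\nabla F|^2$. By Varopoulos' theorem [18], this Sobolev inequality bounds the heat kernel by $Ct^{-d/\zeta}$, uniformly in $\kappa$. Self-adjointness then gives $|L_\kappa P_t|\le Ct^{-1-d/\zeta}$, and (10) gives

$$\langle\|\nu_t\|_2^2\rangle\le C\rho^\zeta\,t^{-1-d/\zeta}.\tag{21}$$

Suppose also that $\rho\ge r_d$, $t\ge\rho^\zeta$ and $\ell\ge r_d$. Two particles starting within distance $\rho$ are more than $\ell$ apart at time $t$ with probability at most $[\Sigma_\kappa(\rho)+t]/\Sigma_\kappa(\ell)\le Ct/\ell^\zeta$. Centre a ball of radius $\ell$ on a sampled particle. Using (21) inside the ball and this probability outside,

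$$\langle\|\nu_t\|_1\rangle\le C(\ell^\zeta/t)^{d/2\zeta}(\rho^\zeta/t)^{1/2}+Ct/\ell^\zeta .$$

Choose first $\ell^\zeta/t$ and then $t/\rho^\zeta$ large. By linearity, there is a constant $A_0$ such that any two probability measures $\mu,\mu'$ carried by a common set of diameter $\rho\ge r_d$ satisfy

$$\langle\|\mu_t-\mu'_t\|_1\rangle\le\tfrac1{10}\quad\text{at }t=A_0\rho^\zeta .\tag{22}$$

Now fix $\alpha,A>0$, and consider measures of zero mass with

$$\|\nu\|_1\le2,\qquad Q(\nu)\ge\alpha,\qquad N(\nu)\le A,\qquad\|\nu\|_2^2\le A.\tag{23}$$

We claim that there are $t_1,\eta>0$, depending on $\alpha$ and $A$, such that for all small $\kappa$ and all such $\nu$,

$$\big\langle N(\nu_{t_1})\,\big(\|\nu\|_1-\|\nu_{t_1}\|_1\big)\big\rangle\ge\eta .\tag{24}$$

Since $Q(\nu)=\nu(\chi*\nu)$, there is a point $z$ for which $g=\chi(\cdot-z)$ satisfies $|\nu(g)|\ge\alpha/2$. As $\chi$ decays, $|\nu|$ has a definite mass within a definite distance of $z$. A smooth cutoff $F$ of radius $R_0$ around $z$ obeys $|\nu(F)|\le CA^{1/2}R_0^{-\zeta/2}$. So for large $R_0$ the positive and negative parts $\nu^\pm$ each have a definite mass within distance $R_0$ of $z$. Here "definite" means controlled by $\alpha$ and $A$.

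For any small $a$ we can therefore find measures $\mu^\pm\le\nu^\pm$ of mass $m=ca^d$, carried by balls of radius $a$ with centres $z^\pm$ within $R_0$ of $z$. Place the origin at distance $2R_0$ from $z$.

Choose a smooth incompressible field $v$ whose time-one flow translates the ball at $z^+$ straight towards $z^-$, until the centres are $5a$ apart. Take $v$ supported within $2a$ of the path of the centre, so that the other ball stays fixed. If the centres are already that close, take $v=0$. Explicitly, $v^i=\partial_j[\vartheta\,(D^ix^j-D^jx^i)]/(d-1)$, where $D$ is the displacement and $\vartheta$ is a cutoff equal to one near the swept region. The derivatives of $v$ are bounded in terms of $a$ and $R_0$. Its support has volume $O(a^{d-1})$. By the $L^2$ bound in (23), the flow changes $\nu(g)$ by less than $\alpha/8$ when $a$ is small.

Add the drift $v/t_0$ to the particle motion during a short time $t_0$. Apply (4), with this drift, to test functions transported by it. Their integrals against $\nu_{t_0}$ and $\mu^\pm_{t_0}$ differ from those produced by the flow of $v$ alone by $O(t_0^{1/2})$ in root mean square. For small $t_0$, with probability at least $0.9$, we thus have $|\nu_{t_0}(g)|\ge\alpha/4$, and each of $\mu^\pm_{t_0}$ has mass at least $m/2$ within $7a$ of $z^-$.

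Let the system then evolve freely until $t_1=t_0+A_0(14a)^\zeta$, with $r_d\le a$. Apply (22) to two such pieces of mass $m/2$. With probability at least $0.9$ they cancel enough to give $\|\nu_{t_1}\|_1\le\|\nu\|_1-m/2$. Meanwhile, by (4), $\nu_t(g)$ changes by $O(a^{\zeta/2})$ in root mean square, with a constant independent of $a$. For small $a$ the change is below $\alpha/8$ with probability at least $0.9$. The parameters are fixed in the order $R_0$, $a$, $t_0$.

With the added drift, the event

$$\|\nu\|_1-\|\nu_{t_1}\|_1\ge m/2,\qquad N(\nu_{t_1})\ge c\alpha^2$$

therefore has probability above $1/2$. The drift is deterministic and vanishes at the origin. Its squared Cameron–Martin norm, $\Lambda=Ct_0^{-1}\int|q|^{d+\xi}|\hat v|^2d^dq$, is bounded in terms of $\alpha$ and $A$. The density of the shifted velocity law has second moment $e^\Lambda$. By the Schwarz inequality, the same event has probability at least $e^{-\Lambda}/4$ without the drift. This proves (24).

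Finally, fix $y$ and let $\nu$ be the difference of two unit point masses at distance $\rho=yr_d$, so that $N(\nu)=2\rho^\zeta$. The function $I(t)=\langle N(\nu_t)\|\nu_t\|_1\rangle$ is nonincreasing. By scale invariance $I(t)=\rho^\zeta\,i(t/\rho^\zeta)$, where $i$ does not depend on $\kappa$. Being monotone and nonnegative, $i$ has a limit at infinity.

Let $\Pi_t$ be the probability that $\nu_t$ satisfies (23), at a fixed $t>0$. The Markov property, the supermartingale property and (24) give

$$\eta\,\Pi_t\le I(t)-I(t+t_1)=o(\rho^\zeta).$$

If (23) fails, then $Q<\alpha$, or $N>A$, or $\|\nu_t\|_2^2>A$. We also have $Q\le4\chi(0)$ and $\langle Q(\nu_t)\rangle\le C\rho^\zeta$. Markov's inequality and (21) then give

$$\langle Q(\nu_t)^2\rangle\le C_t\,(\alpha+1/A)\,\rho^\zeta+o(\rho^\zeta).$$

As $\alpha$ and $A$ are arbitrary, the left side is $o(\rho^\zeta)$. It is also at most $C\rho^\zeta$ uniformly in $t$. By (6) and dominated convergence,

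$$S_4(\rho)=3\langle\sigma^4\rangle\le\frac3{2\gamma}\int_0^\infty e^{-2\gamma t}\langle Q(\nu_t)^2\rangle\,dt=o(\tau).$$

Uniformity in $y\le K$ follows by averaging $S_4^{1/4}(r)\le S_4^{1/4}(z)+S_4^{1/4}(r-z)$ over $|z|\le r_d$, again with dominated convergence. This completes the proof of (15), and with it the proof of (13).

We can now assess ESS. No scaling law has been assumed so far. To speak of exponents, we take (1) to mean that for the orders considered

$$S_p^0(R)=A_pR^{\zeta_p}[1+o(1)],\qquad R\to0,\quad A_p>0 .\tag{25}$$

For $p=2$ this is Kraichnan's exact result [4]. No value of any other exponent is assumed.

Hölder's inequality gives $\zeta_p\le p\zeta_2/2$. Moreover $\zeta_p>\zeta_2$ for $p>2$. Indeed $S_4^0\le S_4^\kappa+C\tau$, so choosing $r_d=R/K$ in (15), with $K$ arbitrarily large, shows that $S_4^0=o(R^{\zeta_2})$. Other orders follow by interpolation and the boundedness of $\sigma$.

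In (8) the damping term is $O(R^{\zeta_p})$. The forcing term is $O(R^2S_p^{1-2/p})=O(R^{2+\zeta_p-\zeta_2})$. Both are negligible beside

$$L_0R^{\zeta_p}=H\zeta_p(\zeta_p+d-\zeta_2)R^{\zeta_p-\zeta_2}.$$

After rescaling $R$, (25) may be differentiated in the sense of distributions. Since $J^0_p\ge0$, the resulting convergence holds as measures, and we may divide by $S_p^0$. Then (13) becomes

$$\ln\frac{S_p^\kappa}{S_p^0}\simeq-\zeta_p(\zeta_p+d-\zeta_2)\,\mathcal E(R),\qquad\mathcal E(R)=\frac{\pi}{d\,\xi\sin(\pi\zeta_2/\xi)}\Big(\frac{r_d}{R}\Big)^{\zeta_2}.\tag{26}$$

Precisely, the ratio of the two sides, averaged over a window of any fixed width in $\ln R$, tends to one when $\kappa\to0$ and then $R\to0$.

Perfect ESS would make the coefficient in (26) equal to $\zeta_p/\zeta_2$ times its value for $p=2$, that is $d\zeta_p$. The ratio introduced in [3] is therefore

$$r_1=1+\frac{\zeta_p-\zeta_2}{d}.\tag{27}$$

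The closure gave $r_1=n\zeta_2/(2n\zeta_2-\zeta_{2n})\le1$ for $p=2n$ and $d=3$. The exact ratio is strictly greater than one at every order $p>2$.

The reason why $S_2$ is a good variable can be read from the operator $L_0$. In terms of $s=\Sigma_0(R)$,

$$L_0=\frac{d}{ds}+\frac{\zeta_2}{d}\,s\frac{d^2}{ds^2}.\tag{28}$$

In the inertial range the correction is $-\tau L_0S_p^0$. The first term of (28) shifts $s$ by the same amount $\tau$ at every order. Since $S_2\propto s-\tau$, plotting against $S_2$ removes this shift completely. Only the second term survives, and it carries a factor $1/d$. The fraction of the correction that remains in the ESS plot is

$$r_2=1-\frac1{r_1}=\frac{\zeta_p-\zeta_2}{\zeta_p-\zeta_2+d},\qquad0<r_2\le\frac{(p-2)\zeta_2}{(p-2)\zeta_2+2d}<1\quad(p>2).\tag{29}$$

For $d=3$ and $\zeta_2=2/3$ this gives $r_2\le2/11$ at $p=4$ and $r_2\le4/13$ at $p=6$, whatever the anomalous exponents are. Judged by the first correction, the scaling range grows by the factor $r_2^{-1/\zeta_2}$. This factor exceeds $12$ and $5$ in the two cases.

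Equation (26) also covers other choices of abscissa. With $S_q$ as reference, $q\ge2$, the remaining fraction is $(\zeta_p-\zeta_q)/(\zeta_p+d-\zeta_2)$. Plotting $S_p$ against $S_2^{\,r_1}R^{(1-r_1)\zeta_2}$ removes the first correction altogether.

For $0<\xi\le1$ our result is weaker. The comparison (14) still holds. In (12) one splits the source at $r=1$ and uses the damping for the outer part, which gives $|W|\le C\kappa[1+\int_0^1s(s+r_d)^{-2\xi}ds]$. Hence $0\le S_p^0-S_p^\kappa\le C\kappa$ for $\xi<1$, with an extra factor $\ln(1/\kappa)$ at $\xi=1$. The integral defining $\tau$ diverges in this range, so the correction is no longer produced near $r_d$ alone. We have not determined its coefficient.

For $\xi>1$ the success of ESS in this model thus has a definite cause. To first order, diffusion acts only through the local dissipation at the two measuring points, and the balance equation ties that same quantity to the inertial-range structure function. The proof uses the linearity of the scalar equation and the white-in-time velocity, and it says nothing about Navier–Stokes turbulence. It does suggest a test there, and for scalars in real flows: whether the leading dissipative corrections of different orders are proportional to the dissipative terms of their balance equations, with one common constant.
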